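\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Reality in finite simple orthogonal groups]{Reality in finite simple orthogonal groups:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Kim, Trefethen, and Vinroot on finite orthogonal groups, and we correct one case in which it is false. For $m\geq 1$, the simple group $\POm^{\pm}(4m+2,q)$ has a real class which is not strongly real exactly when the type is $-$ and $q\equiv 3\pmod 4$, or the type is $+$ and $q\equiv 5\pmod 8$. The second family had been asserted to have no such class. We also recover the fact that, outside the first family, the groups $\POm^{\pm}(n,q)$ have no irreducible character with Frobenius--Schur indicator $-1$.
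\end{abstract}

\maketitle

\section{Introduction}

Let $\gO(V)$ be the isometry group of a non-degenerate quadratic space. Each $g\in\gO(V)$ is conjugated to $g^{-1}$ by an involution, as shown by M. Wonenburger \cite{Wo66} in characteristic other than $2$ (see also \cite{dSP}), and by R. Gow \cite{Gow81} and E. Ellers and W. Nolte \cite{ElNo82} in characteristic $2$. An element of a group with this property is \emph{strongly real}. An element which is conjugate to its inverse is \emph{real}, and it is \emph{weakly real} if it is real without being strongly real. The question of when every element of the subgroup $\Om(V)$ is strongly real was studied by F. Kn\"uppel and G. Thomsen \cite{KnTh98}, and over finite fields of characteristic $2$ by J. R\"am\"o \cite{Ra11}.

When $\dim V\equiv 2\pmod 4$, one asks instead whether the real elements are strongly real. J. Kim, S. Trefethen, and C. R. Vinroot \cite{KTV} state that this holds in $\Om^{\pm}(4m+2,q)$ and $\POm^{\pm}(4m+2,q)$, $m\geq1$, with exactly one family of exceptions, namely type $-$ with $q\equiv 3\pmod 4$. They also prove that outside this family the groups $\Om^{\pm}(n,q)$ and $\POm^{\pm}(n,q)$ have no irreducible character with indicator $-1$. Their proof draws on the main theorems and several lemmas of \cite{KnTh98}, the constructions of \cite{Ra11}, a reality criterion from \cite{ScVi16}, descriptions of centralizers, and an appendix of matrix calculations. We also recall preprints of K. Nielsen \cite{Ni} on products of two involutions in $\SO(V)$ and, for odd $q$, in $\Om(V)$. We cite these from memory and do not use them.

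One case of the statement in \cite{KTV} is false: \emph{the group $\POm^+(4m+2,q)$ has weakly real elements whenever $q\equiv 5\pmod 8$.} We prove this, and we prove all the other cases of the statements above. For conjugacy classes we use only textbook facts and the standard decomposition of $V$ into orthogonally indecomposable $g$-invariant subspaces. Either one of these summands has inverting involutions of both Dickson invariants, or a single totally singular subspace shows that $g$ is not real. None of the earlier reality theorems is needed, and no centralizer is computed. For characters we start, as \cite{KTV} does, from the theorems of Gow and Vinroot on the full orthogonal groups.

Section \ref{basic} contains the background and two lemmas which hold in every characteristic. Section \ref{odd} treats odd $q$, with the positive result in Theorem \ref{oddmain} and the two families of weakly real elements in Theorems \ref{three} and \ref{five}. Even $q$ is treated in Theorem \ref{evenmain} of Section \ref{even}, and indicators in Theorem \ref{chars} of Section \ref{ind}.

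\section{Finite orthogonal groups and blocks}\label{basic}

Let $V$ be an $n$-dimensional space over $\F_q$ with a quadratic form $Q$ whose polar form $B(u,v)=Q(u+v)-Q(u)-Q(v)$ is non-degenerate. We refer to \cite[Chapter 11]{Ta92} for the basic theory, and we count the identity as an involution.

The \emph{Dickson invariant} $D(x)=\rank(x-1)\bmod 2$ is a homomorphism on $\gO(V)$, with kernel $\SO(V)$. Over any field, if $L$ is a totally singular subspace of dimension $n/2$, then
\begin{equation}\label{dickson}
D(x)\equiv \dim L-\dim(L\cap xL)\pmod 2 .
\end{equation}
For $q$ even, $\Om(V)=\SO(V)$. For $q$ odd, $\det x=(-1)^{D(x)}$ and $\Om(V)=\SO(V)\cap\ker\theta$, where the spinor norm $\theta$ sends the reflection in $v$ to $Q(v)$. The discriminant $dV$ is the determinant of $B/2$. Spinor norms and discriminants are always read modulo squares. The spinor norm of an involution is the discriminant of its $-1$-eigenspace.

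If $q$ is odd and $x$ stabilizes a totally singular subspace $M$, inducing $x_0$ on $M^\perp/M$, then
\begin{equation}\label{spinor}
\det x=\det x_0,\qquad \theta(x)=\det(x|_M)\,\theta(x_0).
\end{equation}
Indeed, unipotent elements have odd order and lie in $\Om(V)$, so the Levi decomposition reduces this to the fact that $\mathrm{diag}(\lambda,\lambda^{-1})$ on a hyperbolic plane has spinor norm $\lambda$.

We put $Z=\Om(V)\cap\{\pm1\}$ and $\POm(V)=\Om(V)/Z$. If $q$ is odd and $n\equiv 2\pmod 4$, then $V$ has type $+$ exactly when $-dV$ is a square, and $-1\in\Om(V)$ exactly when $dV$ is a square.

Now fix $g\in\gO(V)$. An isometry $x$ is \emph{inverting} if $xgx^{-1}=g^{-1}$. A \emph{block} is a minimal nonzero non-degenerate $g$-invariant subspace, and we fix a decomposition of $V$ as an orthogonal sum of blocks. By the standard description (\cite{Hu80}; see also \cite[Section 1]{Gow81} and \cite[Section 1.4]{dSP}), each block $W$ is of one of these types:
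\begin{enumerate}
\item $W$ is cyclic of even dimension, and $g$ has no eigenvalue $\pm1$ on $W$.
\item $W$ is cyclic with elementary divisor $(t\pm1)^e$, where $e\equiv q\pmod 2$.
\item $g$ has two equal elementary divisors $(t\pm 1)^e$ on $W$, where $e$ is even if $q$ is odd.
\end{enumerate}
Call $W$ \emph{special} if it has type (2), or type (3) with $e$ odd. For odd $q$ this just means that $\dim W$ is odd.

Inside a block of type (2) or (3) we may replace $g$ by $-g$, which has the same inverting elements, and so we write $g=1+N$ with $N$ nilpotent. Both the adjoint of $N$ and its conjugate by an inverting element equal $-g^{-1}N$. In particular, inverting elements of $\gO(W)$ stabilize each $N^jW$.

Write $C(v)=\F_q[g]v$. On a block of type (3), put $\beta(u,v)=B(N^{e-1}u,v)$, so that
\begin{equation}\label{beta}
B(N^ju,N^kv)=\pm\beta(u,v)\qquad\text{when } j+k=e-1 .
\end{equation}
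The form $\beta$ is alternating. For if $\beta(v,v)\neq0$, the radical of $C(v)$ is an invariant subspace not containing $N^{e-1}v$, so it is zero, contrary to the minimality of $W$. The radical of $\beta$ is $NW$, which has codimension $2$. Hence $W=C(u)\oplus C(v)$ whenever $\beta(u,v)\ne0$.

\begin{lemma}\label{exist}
Every block $W$ has an inverting involution.
\end{lemma}

\begin{proof}
If the minimal polynomial of $g$ on $C(v)$ is self-reciprocal, then Wonenburger's map
\[ s_v:C(v)\to C(v),\qquad g^jv\mapsto g^{-j}v\quad(j\in\mathbb Z), \]
is a well-defined involution inverting $g$. It preserves $Q$, because $Q(g^jv)=Q(v)$ and $B(g^jv,g^kv)=B(g^{-j}v,g^{-k}v)$. This settles types (1) and (2).

In type (3), take $w\notin NW$, and choose $u\in W$ with $B(N^jw,u)=0$ for $0\le j<e-1$ and $B(N^{e-1}w,u)=1$. Then $W=C(w)\oplus C(u)$, and for every integer $j$,
\[ B(g^jw,u)=\binom{j}{e-1}=(-1)^{e-1}\binom{e-2-j}{e-1}=B\bigl(g^{-j}w,(-1)^{e-1}g^{2-e}u\bigr). \]
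So the involution $s_w\oplus(-1)^{e-1}g^{2-e}s_u$ preserves the pairing between the two summands, as well as $Q$ on each of them.
\end{proof}

\begin{lemma}\label{obstruct}
If no block of the decomposition is special, then $D(x)\equiv n/2\pmod 2$ for every inverting $x\in\gO(V)$.
\end{lemma}

\begin{proof}
We use the identity $Q((g-1)v)=-B((g-1)v,v)$, which holds for every isometry $g$. The subspace
\[ M=\sum_{\lambda=\pm1}\ \sum_{j\geq1}\ \ker(g-\lambda)^j\cap\im(g-\lambda)^j \]
is stabilized by $x$, and it may be computed block by block. Blocks of type (1) contribute nothing. A block $W$ of type (3) with $e=2k$ contributes $N^kW$, of dimension $2k=\frac12\dim W$, and by \eqref{beta},
\[ Q(N^kv)=-B(N^kv,N^{k-1}v)=\pm\beta(v,v)=0\qquad(v\in W). \]
Thus $M$ is totally singular of even dimension.

Extend scalars to $\overline{\F}_q$. Choose one eigenvalue of $g$ from each pair $\{\lambda,\lambda^{-1}\}$ with $\lambda\neq\pm1$, and let $E$ be the sum of the corresponding generalized eigenspaces. Then $B$ vanishes on $E$, and so does $Q$, since $E=(g-1)E$. Hence $L=E\oplus M$ is totally singular of dimension $n/2$. As $x$ carries $E$ to the generalized eigenspaces which were not chosen, $L\cap xL=M$. Now apply \eqref{dickson}.
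\end{proof}

\section{Odd characteristic}\label{odd}

In this section $q$ is odd. Put $a=g+g^{-1}$ and $b=g-g^{-1}$. Then $a$ is self-adjoint, $b$ is skew-adjoint, and $b^2=a^2-4$. When $q\equiv1\pmod4$, we fix $i\in\F_q$ with $i^2=-1$.

\subsection{Preliminary results}

The following normal form is in essence a case of Wall's classification \cite{Wall}. We prove it directly.

\begin{lemma}\label{normal}
Let $W$ be a block of type \textup{(1)} and dimension $2k$, let $A=\F_q[a|_W]$, and let $\gamma\in\F_q^\times$. Then $W=Av\perp Abv$, with summands of dimension $k$, for a generator $v$ which satisfies
\[ B(a^jv,v)=0\quad(0\le j<k-1),\qquad B(a^{k-1}v,v)=2\gamma . \]
\end{lemma}

\begin{proof}
On $W$ the map $b$ is invertible, $\F_q[g]=A+Ab$, and the elements of $Ab$ are skew-adjoint. So for any generator $w$ we have $W=Aw\perp Abw$, and $Aw$ is non-degenerate with basis $w,aw,\dots,a^{k-1}w$. Choose $c\in A$ such that the scalars $B(a^jw,cw)$ take the required values. The matrix $(B(a^jw,a^lcw))_{0\le j,l<k}$ is anti-triangular and invertible, so $c$ is a unit.

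We can write $c=f^2-b^2h^2$ with $f,h\in A$. This is possible modulo the radical $J$ of $A$, since a non-degenerate binary form over a finite field represents every nonzero element. The remaining factor lies in the group $1+J$ of odd order, so it is a square and can be absorbed into $f$ and $h$. Now $v=(f+bh)w$ is a generator, and $B(a^jv,v)=B(a^jw,cw)$.
\end{proof}

Varying the spinor norm on blocks of type (1) is an idea from \cite{KnTh98}, also used in \cite{KTV}. The next statement takes the place of the separate arguments for two index $2$ subgroups of $\gO(V)$ in those papers.

\begin{proposition}\label{gamma}
Let $q\equiv1\pmod 4$ and $\gamma\in\F_q^\times$. Every $g\in\gO(V)$ has an inverting involution $s$, stabilizing each block of the decomposition, with $\theta(s)=\gamma^{D(s)}$.
\end{proposition}

\begin{proof}
The condition passes to orthogonal sums, so consider one block $W$. In type (1), take $s=-s_v$ with $v$ as in Lemma \ref{normal}. Its $-1$-eigenspace is $Av$, of dimension $k$ and discriminant $\pm\gamma^k$, and $-1$ is a square.

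In types (2) and (3), let $s$ be any inverting involution. It stabilizes the totally singular subspace $M=N^{\lceil e/2\rceil}W$, and $M^\perp/M$ has dimension at most $1$. Changing the sign of $s$ if necessary, we make it trivial on $M^\perp/M$. By \eqref{spinor}, $D(s)=0$ and $\theta(s)=\pm1$ is a square.
\end{proof}

For the projective groups we need one more lemma. Note that
\begin{equation}\label{square}
ygy^{-1}=-g^{-1}\quad\text{implies}\quad (yg)^2=-y^2 .
\end{equation}
Also, if $q\equiv1\pmod 4$ and $y\in\gO(V)$ has $y^2=-1$, then the eigenspaces of $y$ are totally singular of dimension $n/2$, and \eqref{spinor} gives
\begin{equation}\label{skew}
\det y=1,\qquad\theta(y)=i^{n/2}.
\end{equation}

\begin{lemma}\label{twist}
Let $q\equiv1\pmod 4$, and suppose $xgx^{-1}=-g^{-1}$ with $x\in\gO(V)$. Then $ygy^{-1}=-g^{-1}$ for some $y\in\gO(V)$ with $y^2=-1$.
\end{lemma}

\begin{proof}
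By \eqref{square}, it is enough to split $V$ orthogonally into $g$-invariant pieces, and to find on each piece a conjugating isometry with square $1$ or $-1$. The primary components of $a$ are $g$-invariant and mutually orthogonal. Since $xax^{-1}=-a$, the element $x$ permutes them in orbits of length at most $2$. On an orbit $\{U,xU\}$ of length $2$, use $x$ on $U$ and $x^{-1}$ on $xU$.

If $xU=U$, the irreducible polynomial $p$ belonging to $U$ satisfies $p(-t)=\pm p(t)$. Hence $p\ne t\pm2$, so $U$ is an orthogonal sum of blocks of type (1), and on each of them $a\mapsto-a$ defines an automorphism of $A$. With $v$ as in Lemma \ref{normal}, define
\[ \tau\bigl(f(a)v+h(a)bv\bigr)=f(-a)v+h(-a)bv\qquad(f,h\in\F_q[t]). \]
This involution anticommutes with $a$ and commutes with $b$, so it conjugates $g=(a+b)/2$ to $-g^{-1}$. The substitution $a\mapsto -a$ fixes $b^2$ and multiplies the functional $f(a)\mapsto B(f(a)v,v)$ by $(-1)^{k-1}$. So $\tau$ multiplies $B$ by $(-1)^{k-1}$, and either $\tau$ or $i\tau$ is the required isometry.
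\end{proof}

\subsection{Real and weakly real classes}

\begin{theorem}\label{oddmain}
Let $q$ be odd, $m\geq1$, and $G=\Om^{\pm}(4m+2,q)$, excluding type $-$ with $q\equiv3\pmod 4$. Then every real element of $G$ is strongly real. The same holds in $G/Z$, unless the type is $+$ and $q\equiv5\pmod 8$.
\end{theorem}

\begin{proof}
Let $g$ be real in $G$. By Lemma \ref{obstruct}, some block $W$ has odd dimension. Let $c$ act as $-1$ on $W$ and as $1$ on the other blocks, so that $D(c)=1$ and $\theta(c)=dW$. If $s$ is an inverting involution stabilizing each block, then so is $sc$, and one of the two, say $s'$, lies in $\SO(V)$.

If $q\equiv1\pmod4$, choose $s$ by Proposition \ref{gamma} with $\gamma=dW$. Both $s$ and $c$ then satisfy $\theta=\gamma^D$, so $s'\in G$. If $q\equiv3\pmod 4$, the type is $+$ and $-1\in\SO(V)\setminus G$, so $s'$ or $-s'$ lies in $G$.

For $G/Z$, we may assume $Z\neq1$, which leaves type $+$ with $q\equiv1\pmod8$. If $gZ$ is real, then either $g$ is real, and we are done, or $g$ is conjugate to $-g^{-1}$. In the latter case take $y$ from Lemma \ref{twist}. As $i$ is a square, $y\in G$ by \eqref{skew}, and $yZ$ is an involution inverting $gZ$.
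\end{proof}

We turn to the exceptions. For $m=1,2$, the elements in the next proof have, up to sign, the Jordan forms used in the appendix of \cite{KTV}.

\begin{theorem}\label{three}
If $q\equiv3\pmod4$ and $m\geq1$, then both $\Om^-(4m+2,q)$ and $\POm^-(4m+2,q)$ have weakly real elements.
\end{theorem}

\begin{proof}
Let $X$ have dimension $2m-1$, and let $h\in\gO(X)$ be regular unipotent, that is, a single Jordan block. Let $Y=U\oplus U^*$ be hyperbolic of dimension $4$, and let $u\in\gO(Y)$ be induced by a transvection of $U$. Put
\[ V_1=X\perp X,\qquad V=V_1\perp Y,\qquad g=h\oplus h\oplus(-u). \]
Both $dV_1$ and $dY$ are squares, so $V$ has type $-$ and $g\in\Om(V)$. The eigenvalues $1$ and $-1$ have different multiplicities, so $g$ is not conjugate to $-g^{-1}$. It therefore suffices to show that $\Om(V)$ contains inverting elements, but none with square $\pm1$. Every inverting element has the form $x=x_1\oplus x_2$ on $V_1\perp Y$.

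On $Y$, the map $N=u-1$ is skew-adjoint and anticommutes with $x_2$. So $x_2$ negates the non-degenerate alternating form $B(Nv,w)$ on the plane $Y/NY$. It thus has determinant $-1$ on this plane, and on the dual totally singular plane $NY$. Since $t^2+1$ is irreducible, this forces $x_2^2\neq-1$. By \eqref{spinor} it also gives $\det x_2=1$ and $\theta(x_2)=-1$. Hence
\begin{equation}\label{cond}
x\in\Om(V)\iff \det x_1=1\ \text{ and }\ \theta(x_1)=-1 .
\end{equation}

These conditions can be met. Choose $\lambda^2+\mu^2=-1$ in $\F_q$. The invariant subspaces $X\oplus0$ and $\{(\lambda v,\mu v):v\in X\}$ of $V_1$ have odd dimension and discriminants $dX$ and $-dX$. The orthogonal involutions $c,c'$ with these $-1$-eigenspaces commute with $h\oplus h$. If $s\in\gO(X)$ inverts $h$, then $x_1=(s\oplus s)cc'$ satisfies \eqref{cond}. So $g$ is real in $\Om(V)$.

Finally, suppose that $x_1$ is an involution of determinant $1$, and now put $N=(h\oplus h)-1$. The map $N$ identifies the $2m-1$ planes $N^jV_1/N^{j+1}V_1$, and the actions of $x_1$ on them agree up to sign. Their number is odd, so these actions all have determinant $1$, and each is therefore $\pm1$. The subspace $M=N^mV_1$ is totally singular of even dimension, so the middle plane $M^\perp/M$ has square discriminant, as $V_1$ does. Now \eqref{spinor} gives $\theta(x_1)=1$, and $x\notin\Om(V)$ by \eqref{cond}.
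\end{proof}

\begin{theorem}\label{five}
If $q\equiv5\pmod8$ and $m\geq1$, then $\POm^+(4m+2,q)$ has weakly real elements.
\end{theorem}

\begin{proof}
Let $V=H\perp P\perp P$, where $H$ is hyperbolic of dimension $4m-2$ and $P$ is an anisotropic plane. Then $V$ has type $+$, and both $i$ and $dP$ are non-squares. Let $y\in\SO(H)$ act as $i$ and $-i$ on complementary totally singular subspaces, so $\theta(y)=i$. Take $r\ne\pm1$ in the group $\SO(P)$ of order $q+1$, and let $\sigma$ interchange the two copies of $P$, so $\det\sigma=1$ and $\theta(\sigma)=dP$. Then
\[ g=y\oplus r\oplus(-r^{-1})\qquad\text{and}\qquad x=y\oplus\sigma \]
both have determinant $1$ and spinor norm $i\cdot dP$, and so lie in $\Om(V)$. Since $xgx^{-1}=-g^{-1}$, the element $gZ$ is real.

Suppose that $z\in\Om(V)$ has $z^2=\pm1$ and conjugates $g$ to $g^{-1}$ or $-g^{-1}$. The first case contradicts Lemma \ref{obstruct}, as $g$ has no eigenvalue $\pm1$. In the second case, $z$ or $zg$ has square $-1$ by \eqref{square}. But $\Om(V)$ has no such element, by \eqref{skew}.
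\end{proof}

\noindent{\bf Remark.} Theorem \ref{five} contradicts the projective part of \cite[Theorem 3.5]{KTV}. The proof there assumes that an irreducible polynomial whose roots are permuted by $\alpha\mapsto-\alpha^{-1}$ has even degree, which fails for $t\pm i$. The same gap occurs for $q\equiv1\pmod8$, where Lemma \ref{twist} fills it.

The smallest case may be checked independently in $\PSL(4,5)\cong\POm^+(6,5)$. Let $h=h_1\oplus h_2\in\SL(4,5)$, where $h_1,h_2$ have the irreducible characteristic polynomials $t^2+2$ and $t^2-2t+3$. Then $h_1=3h_1^{-1}$. Also $h_2$ is similar to $3h_2^{-1}$, and is conjugate to it by an element of $\SL(2,5)$, since its centralizer $\F_{25}^\times$ contains every determinant. So $h$ is real modulo scalars. A scalar square in $\SL(4,5)$ must be $\pm1$, because a matrix with square $\pm2$ has determinant $-1$. Strong reality modulo scalars would thus give $\tr h^{-1}=\pm\tr h$, whereas $\tr h=2$ and $\tr h^{-1}=4$.

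\section{Characteristic two}\label{even}

In this section $q$ is even. The following statement can be extracted from \cite{Ra11} and \cite[Lemma 4.1]{KTV}, and we give a direct proof.

\begin{lemma}\label{both}
A special block $W$ has inverting involutions of both Dickson invariants.
\end{lemma}

\begin{proof}
Let $s$ be the involution constructed in Lemma \ref{exist}, so that $sg$ is another inverting involution. In type (2), $\rank(g-1)=e-1$ is odd, so $D(s)\neq D(sg)$.

Let $W$ have type (3) with $e=2k+1$. On each of the two cyclic summands stabilized by $s$, the maps $s-1$ and $sg-1$ have square zero, and so rank at most $k$. Since $g=s\cdot sg$ and $g-1$ has rank $2k$ there, both ranks equal $k$. Thus $s-1$ has rank $2k$ on $W$, and $D(s)=0$.

For the other invariant we find two isometric cyclic summands and interchange them. By \eqref{beta}, the quadratic form $w\mapsto Q(N^kw)$ has polar form $\beta$. If $\beta(w_1,w_2)\ne0$, it is therefore nonzero at one of $w_1,w_2,w_1+w_2$. So there is $w\notin NW$ with $Q(N^kw)\neq0$. The vectors $g^{-k}w,\dots,g^kw$ are independent, and we choose $u\in W$ with
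\[ B(w,u)=Q(w),\quad B(g^jw,u)=B(g^jw,w),\quad B(g^{-j}w,u)=0\qquad(1\le j\le k). \]
Put $v=u+w$. Expanding gives $Q(v)=Q(u)$, and $B(g^jv,v)=B(g^ju,u)$ for $|j|\le k$. The latter then holds for all $j$, since these powers span $\F_q[g|_W]$. Hence $Q(fv)=Q(fu)$ for all $f\in\F_q[g]$, and in particular
\[ \beta(u,v)=Q(N^kw)+Q(N^ku)+Q(N^kv)=Q(N^kw)\neq0 . \]
So $W=C(u)\oplus C(v)$. The involution $s':g^ju\leftrightarrow g^{-j}v$ inverts $g$. It is an isometry by the equalities above and the identity $B(g^ju,g^lv)=B(g^{-j}v,g^{-l}u)$. As it interchanges complementary subspaces of dimension $e$, the rank of $s'-1$ is $e$, and $D(s')=1$.
\end{proof}

\begin{theorem}\label{evenmain}
Let $q$ be even and $g\in G=\Om^{\pm}(4m+2,q)$. If the decomposition of $V$ has a special block, then $g$ is strongly real in $G$. Otherwise $g$ is not real in $G$.
\end{theorem}

\begin{proof}
In the first case, take an inverting involution on each block, using Lemma \ref{both} on one special block to make the total Dickson invariant zero. The second case is Lemma \ref{obstruct}.
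\end{proof}

\noindent{\bf Remark.} Having a special block is condition (ii) of \cite[Theorem 4.1]{KTV}. The alternative condition (i) given there should be dropped. For $\lambda\in\F_q\setminus\{0,1\}$, the element $\lambda I_{2m+1}\oplus\lambda^{-1}I_{2m+1}$ of $\Om^+(4m+2,q)$ satisfies it, but is not real.

\section{Real-valued characters}\label{ind}

Write $\vep(\chi)$ for the Frobenius--Schur indicator of $\chi\in\Irr(G)$, and call $G$ \emph{totally orthogonal} if all its indicators equal $1$. We use the theorem that $\gO(V)$ is totally orthogonal, due to Gow \cite[Theorem 1]{Gow85} for odd $q$ and to Vinroot \cite{Vi202} for even $q$. For even $q$ and odd $n$, which our conventions have so far excluded, $\Om(n,q)\cong\mathrm{Sp}(n-1,q)$ is totally orthogonal by \cite{Vi20}. The descent below is that of \cite{KTV}, without twisted indicators and with the reality statements supplied by the previous sections.

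\begin{lemma}\label{index}
If $G$ is totally orthogonal and $[G:H]\le2$, then $\vep(\psi)\geq0$ for all $\psi\in\Irr(H)$. If also every element of $H$ is real in $H$, then $H$ is totally orthogonal.
\end{lemma}

\begin{proof}
By Clifford theory, $\psi$ has multiplicity one in the restriction of some $\chi\in\Irr(G)$, which is afforded by a real representation. A character with indicator $-1$ has even multiplicity in every real representation, so $\vep(\psi)\ge0$. If all elements of $H$ are real, then also $\vep(\psi)\ne0$.
\end{proof}

\begin{theorem}\label{chars}
Let $q$ be any prime power and $n\geq1$, and exclude type $-$ with $n\equiv2$ and $q\equiv3\pmod4$. Then no irreducible character of $\Om^{\pm}(n,q)$ or $\POm^{\pm}(n,q)$ has indicator $-1$.
\end{theorem}

\begin{proof}
Inflation preserves indicators, so we need only consider $\Om(V)$. For even $q$, the claim follows from Lemma \ref{index} and the results just quoted. For odd $q$, we apply Lemma \ref{index} twice, once we know that one of the groups $\SO(V)$ and $\ker\theta$ has all its elements real. So let $g\in\gO(V)$, and let $s$ be an inverting involution stabilizing each block.

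If $n\not\equiv2\pmod4$, we can take $s\in\SO(V)$. Indeed, either we can change its sign on a block of odd dimension, or $4\mid n$ and Lemma \ref{obstruct} applies. If $n\equiv2\pmod4$, we can take $s\in\ker\theta$. For $q\equiv1\pmod4$ this is Proposition \ref{gamma} with $\gamma=1$. For $q\equiv3\pmod4$ the type is $+$, so $\theta(-1)$ is a non-square, and one of $\pm s$ will do.
\end{proof}

It is suggested at the end of \cite[Section 5]{KTV} that these groups have weakly real classes exactly when they have characters with indicator $-1$. By Theorems \ref{five} and \ref{chars}, this fails for $\POm^+(4m+2,q)$ with $q\equiv5\pmod8$.

\begin{thebibliography}{99}

\bibitem{ElNo82} E. W. Ellers and W. Nolte, Bireflectionality of orthogonal and symplectic groups, \emph{Arch. Math.} \textbf{39} (1982), 113--118.

\bibitem{Gow81} R. Gow, Products of two involutions in classical groups of characteristic 2, \emph{J. Algebra} \textbf{71} (1981), 583--591.

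\bibitem{Gow85} R. Gow, Real representations of the finite orthogonal and symplectic groups of odd characteristic, \emph{J. Algebra} \textbf{96} (1985), 249--274.

\bibitem{Hu80} B. Huppert, Isometrien von Vektorr\"aumen I, \emph{Arch. Math.} \textbf{35} (1980), 164--176; II, \emph{Math. Z.} \textbf{175} (1980), 5--20.

\bibitem{KTV} J. Kim, S. Trefethen, and C. R. Vinroot, Some reality properties of finite simple orthogonal groups, arXiv:2202.08811. Our references are to the arXiv text.

\bibitem{KnTh98} F. Kn\"uppel and G. Thomsen, Involutions and commutators in orthogonal groups, \emph{J. Austral. Math. Soc. Ser. A} \textbf{65} (1998), 1--36.

\bibitem{Ni} K. Nielsen, Bireflectionality in special orthogonal groups, and Bireflectionality in the commutator subgroup of a finite orthogonal group, preprints (titles from memory).

\bibitem{Ra11} J. R\"am\"o, Strongly real elements of orthogonal groups in even characteristic, \emph{J. Group Theory} \textbf{14} (2011), 9--30.

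\bibitem{ScVi16} A. Schaeffer Fry and C. R. Vinroot, Real classes of finite special unitary groups, \emph{J. Group Theory} \textbf{19} (2016), 735--762.

\bibitem{dSP} C. de Seguins Pazzis, Products of two involutions in orthogonal and symplectic groups, arXiv:2302.00501.

\bibitem{Ta92} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\bibitem{Vi20} C. R. Vinroot, Real representations of finite symplectic groups over fields of characteristic two, \emph{Int. Math. Res. Not.} (2020), 1281--1299.

\bibitem{Vi202} C. R. Vinroot, Totally orthogonal finite simple groups, \emph{Math. Z.} \textbf{294} (2020), 1759--1785; arXiv:1811.05343.

\bibitem{Wall} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} \textbf{3} (1963), 1--62.

\bibitem{Wo66} M. J. Wonenburger, Transformations which are products of two involutions, \emph{J. Math. Mech.} \textbf{16} (1966), 327--338.

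\end{thebibliography}

\end{document}
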